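# Uniqueness for Fokker–Planck equations on Hilbert spaces by completing a square

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bogachev, Da Prato and Röckner proved uniqueness for Fokker–Planck equations on a Hilbert space with non-degenerate additive noise and a measurable drift satisfying an integrability condition. We give a short, self-contained proof. The earlier proofs regularize the drift and solve a backward Kolmogorov equation containing it. We leave the drift untouched, and the only equation we solve is a scalar linear ODE. The proof needs no moment assumptions. It also allows degenerate noise when the drift acts in the directions of the noise.

## 1. Introduction

### 1.1 Setting

Let $H$ be a separable real Hilbert space and $A$ the generator of a $C_0$-semigroup $e^{tA}$ on $H$. Let $C$ be a bounded symmetric nonnegative operator, and let $F:[0,T]\times H\to H$ be Borel. We assume throughout that

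$$
Q_t=\int_0^t e^{rA}Ce^{rA^*}\,dr\quad\text{is of trace class for all }t>0. \tag{Q}
$$

The space $\mathcal D$ of test functions consists of the real parts of finite sums of functions

$$
\phi(t)e^{i\langle x,h(t)\rangle},\qquad \phi\in C^1([0,T];\mathbb C),\quad \phi(T)=0,\quad h\in C^1([0,T];D(A^*)). \tag{1}
$$

Writing $D$ for the derivative in $x$, put

$$
Vu=\partial_tu+\tfrac12\operatorname{Tr}[CD^2u]+\langle x,A^*Du\rangle,\qquad Lu=Vu+\langle F,Du\rangle .
$$

Fix $s\in[0,T)$ and a Borel probability measure $\zeta$ on $H$, and let $E=[s,T)\times H$. A *solution* is a measure $\mu=\mu_t(dx)\,dt$ on $E$, with $(\mu_t)$ a probability kernel, such that

$$
\int_E Lu\,d\mu=-\int_H u(s,x)\,\zeta(dx)\qquad\text{for all }u\in\mathcal D\text{ with }Lu\in L^1(\mu). \tag{2}
$$

Every solution in the sense of [1] satisfies (2). To see this, let $t\to T$ in [1, (1.5)] outside the exceptional null set, and use that $u(t,\cdot)\to0$ uniformly. In [1] the drift may be defined only on a Borel set carrying the solutions; we extend it by zero. Taking $\phi$ complex amounts to admitting both real and imaginary parts, as is spelled out in [7]. This is the necessary reading of [1], since otherwise every test function would be even in $x$.

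### 1.2 Known results

The main theorem of Bogachev, Da Prato and Röckner is the following.

**Theorem A** ([1, Theorem 4.1]). *In addition to* (Q), *assume that:*

* *$C$ has a bounded inverse;*
* *$\langle Ax,x\rangle\le\omega|x|^2$ on $D(A)$ for some $\omega\in\mathbb R$;*
* *$e^{tA}=Q_t^{1/2}\Lambda_t$ for bounded operators $\Lambda_t$ with $\int_0^\infty e^{-\lambda t}\|\Lambda_t\|\,dt<\infty$.*

*Then there is at most one solution $\mu$ such that*

$$
\int_E\big(|x|^4+|F|^2+|x|^4|F|^2\big)\,d\mu<\infty .
$$

The proof in [1] approximates $F$ by regular drifts, solves the Kolmogorov equation for each of them, and bounds the gradients of the solutions uniformly in $L^2(\mu)$. It imports three results from [2]:

* a gradient estimate for the Ornstein–Uhlenbeck operator;
* a core theorem for $V$, including convergence of gradients;
* solvability of the infinite-dimensional Kolmogorov equation with a regular drift, with a maximum principle and a bounded gradient.

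The simplest later argument we know of is the "approximative Holmgren method" of Bogachev, Da Prato, Röckner and Shaposhnikov [3, Section 2]. It works in coordinates on $\mathbb R^\infty$, allows variable diffusion coefficients, and needs no fourth moments. It approximates the whole drift by smooth finite-dimensional drifts. It then uses classical solvability and the maximum principle for parabolic equations with variable coefficients on $\mathbb R^N$, followed by a uniform gradient bound. Example 2.1(iii) of [3] covers drifts $Ax+F$ whose linear part is triangular in the coordinates. For a general generator $A$, the approximation hypothesis of [3] has to be verified separately.

A probabilistic approach would lift solutions to path space and apply Girsanov's theorem. This requires a superposition principle, which is itself a substantial theorem. See [9], and see [6] for the difficulties in Hilbert spaces.

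### 1.3 What is new

**Theorem 1.** *Assume* (Q), *and let $F=\sqrt C\,B$ for a Borel map $B:[0,T]\times H\to H$. Then there is at most one solution $\mu$ with $\int_E|B|^2\,d\mu<\infty$.*

Theorem A follows by taking $B=C^{-1/2}F$, because then $|B|^2\le\|C^{-1}\|\,|F|^2$.

The main contribution is the proof, which removes the step common to [1] and [3]: no equation containing $F$, or an approximation of $F$, is solved. Consequently it needs no parabolic solvability theory, gradient bound or core theorem. Every function inserted into (2) is a finite sum of functions (1). Beyond basic measure and semigroup theory, we use only the theorems of Lusin and Stone–Weierstrass and the Fourier transform of a Gaussian measure.

Several ingredients are borrowed. Taking the density of the difference of two solutions with respect to their mean, and testing with a square, are both in [1]. Convex functions of the ratio of two solutions are used in finite dimensions in [4, 8]. Our smoothing operator is the usual Yosida approximation for $V$, and Ornstein–Uhlenbeck smoothing is familiar from related uniqueness problems, for example [5].

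The new step is inequality (8) below. In it the drift appears only as a weight multiplying the squared smoothing error, and the Yosida approximation absorbs this term.

## 2. Two elementary lemmas

Neither lemma involves $F$.

Call a function of the form (1) a *mode* if, for some $\tau\in(0,T]$,

$$
h(t)=e^{(r-t)A^*}h(r)\quad\text{for }0\le t\le r\le\tau,\qquad\text{and}\qquad \phi=0\ \text{ on }[\tau,T]. \tag{3}
$$

Scalar multiples and complex conjugates of modes are modes. So is the product of two modes, with the smaller of the two values of $\tau$. Hence the real parts of finite sums of modes form an algebra $\mathcal A\subset\mathcal D$. It is stable under multiplication by real $C^1$ functions of $t$.

For a mode we have $\phi\cdot(h'+A^*h)=0$. The terms linear in $x$ therefore cancel when $V$ is applied:

$$
V\big(\phi\, e^{i\langle x,h\rangle}\big)=(\phi'-q\phi)\,e^{i\langle x,h\rangle},\qquad q(t):=\tfrac12\langle Ch(t),h(t)\rangle . \tag{4}
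$$

In particular, $u$, $Du$ and $Vu$ are bounded for every $u\in\mathcal A$.

**Lemma 2.** *For every $f\in\mathcal A$ and $\lambda>0$ there is $u\in\mathcal A$ with $Vu=\lambda(u-f)$ and $\|u\|_\infty\le\|f\|_\infty$.*

*Proof.* Let $N_t$ be the centred Gaussian measure on $H$ with covariance $Q_t$, and set

$$
u(t,x)=\int_t^T\lambda e^{-\lambda(r-t)}\int_H f\big(r,e^{(r-t)A}x+y\big)\,N_{r-t}(dy)\,dr .
$$

Clearly $\|u\|_\infty\le\|f\|_\infty$. The formula is linear in $f$ and commutes with taking real parts, so it remains to evaluate it for a mode $f=\phi\, e^{i\langle x,h\rangle}$.

For $t\le r\le\tau$, condition (3) gives

$$
\langle e^{(r-t)A}x,h(r)\rangle=\langle x,h(t)\rangle,\qquad \tfrac12\langle Q_{r-t}h(r),h(r)\rangle=\int_t^r q .
$$

The inner integral therefore equals $\phi(r)\,e^{-\int_t^rq}\,e^{i\langle x,h(t)\rangle}$. This also holds for $r>\tau$, where $\phi(r)=0$. Thus

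$$
u=\psi\, e^{i\langle x,h\rangle},\qquad \psi(t)=\lambda\int_t^T e^{-\int_t^r(\lambda+q)}\,\phi(r)\,dr .
$$

The function $\psi$ is $C^1$, vanishes on $[\tau,T]$, and satisfies $\psi'-q\psi=\lambda(\psi-\phi)$. So $u$ is a mode, and $Vu=\lambda(u-f)$ by (4). ∎

**Lemma 3.** *Let $\nu$ be a finite nonnegative Borel measure on $E$, and let $v:E\to[-1,1]$ be Borel. Then $v$ lies in the $L^2(\nu)$-closure of $\{f\in\mathcal A:\|f\|_\infty\le2\}$.*

*Proof.* We first check that $\mathcal A$ separates the points of $E$ and vanishes at none of them. The function $T-t$ belongs to $\mathcal A$, is positive on $E$, and separates points with different times.

Now let $t<T$ and $x\ne y$. The semigroup $e^{rA^*}$ is strongly continuous and $D((A^*)^2)$ is dense. Hence there are $k\in D((A^*)^2)$ and $\tau\in(t,T)$ with

$$
0<\langle x-y,e^{(\tau-t)A^*}k\rangle<2\pi .
$$

Put $h(r)=e^{(\tau-r)A^*}k$ for $r\le\tau$ and $h(r)=k+(\tau-r)A^*k$ for $r\ge\tau$. Then $h\in C^1([0,T];D(A^*))$. With $\phi(r)=((\tau-r)^+)^2$ we obtain a mode whose real or imaginary part separates $(t,x)$ from $(t,y)$.

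Let $0<\varepsilon<1$. By Lusin's theorem on the Polish space $E$, there is a compact $K\subset E$ such that $\nu(E\setminus K)<\varepsilon$ and $v|_K$ is continuous. By the Stone–Weierstrass theorem there is $g\in\mathcal A$ with $|g-v|\le\varepsilon$ on $K$.

Choose a polynomial $p$ with $p(0)=0$ that is within $\varepsilon$ of $z\mapsto\max(-1,\min(z,1))$ on $[-\|g\|_\infty,\|g\|_\infty]$. Then $f=p(g)\in\mathcal A$ satisfies $\|f\|_\infty\le2$, and $|f-v|\le2\varepsilon$ on $K$. Hence

$$
\int(f-v)^2\,d\nu\le4\varepsilon^2\nu(E)+9\varepsilon .\qquad ∎
$$

## 3. Proof of Theorem 1

Let $\mu^1,\mu^2$ be solutions with $\int|B|^2\,d\mu^j<\infty$, and put $\nu=e^t(\mu^1+\mu^2)$. This measure is finite, and $|B|\in L^2(\nu)$. By the Radon–Nikodym theorem,

$$
\mu^1-\mu^2=v\,\nu\qquad\text{for a Borel function }v\text{ with }|v|\le1 .
$$

We must show that $v=0$ $\nu$-almost everywhere.

**Step 1: complete the square.** Let $u\in\mathcal A$. Then also $e^tu^2\in\mathcal A$. Since $L$ maps $\mathcal A$ into $L^1(\nu)$, both functions are admissible in (2). Subtract the two equations for $u$, and add the two equations for $e^tu^2\ge0$. This gives

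$$
\int v\,Lu\,d\nu=0,\qquad \int\big(u^2+L(u^2)\big)\,d\nu\le0 . \tag{5}
$$

By the product rule, $L(u^2)=2uLu+|\sqrt C\,Du|^2$. Subtracting twice the first relation in (5) from the second, we get

$$
\int\Big(u^2+2(u-v)Vu+2(u-v)\langle B,\sqrt C\,Du\rangle+|\sqrt C\,Du|^2\Big)\,d\nu\le0 . \tag{6}
$$

The last two terms of the integrand add up to

$$
\big|\sqrt C\,Du+(u-v)B\big|^2-|B|^2(u-v)^2 . \tag{7}
$$

Dropping the first square in (7), we obtain

$$
\int\big(u^2+2(u-v)Vu\big)\,d\nu\le\int|B|^2(u-v)^2\,d\nu\qquad\text{for all }u\in\mathcal A. \tag{8}
$$

**Step 2: choose $u$.** Let $\lambda>0$, let $f\in\mathcal A$ satisfy $\|f\|_\infty\le2$, and take $u$ from Lemma 2. Then $|u-v|\le3$, and pointwise

$$
2(u-v)Vu=2\lambda(u-v)(u-f)\ge\lambda(u-v)^2-\lambda(f-v)^2,
$$

the difference between the two sides being $\lambda(u-f)^2$. Also $u^2\ge\frac12v^2-(u-v)^2$. Inserting both bounds into (8) gives

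$$
\begin{aligned}
\frac12\int v^2\,d\nu
&\le\lambda\int(f-v)^2\,d\nu+\int\big(|B|^2+1-\lambda\big)(u-v)^2\,d\nu\\
&\le\lambda\int(f-v)^2\,d\nu+9\int\big(|B|^2+1-\lambda\big)^+\,d\nu .
\end{aligned}
$$

For fixed $\lambda$, Lemma 3 shows that the infimum over $f$ of the first term on the right is zero. The second term does not depend on $f$. Therefore

$$
\int v^2\,d\nu\le18\int\big(|B|^2+1-\lambda\big)^+\,d\nu\qquad\text{for every }\lambda>0 .
$$

As $\lambda\to\infty$, the right side tends to $0$ by dominated convergence. Hence $v=0$ $\nu$-almost everywhere, and $\mu^1=\mu^2$. ∎

## 4. Two complements

### 4.1 The dense range condition

In [1], Theorem A is deduced from a density statement for a larger class of measures [1, Proposition 4.6]. Since $\mathcal A\subset\mathcal D$, the following corollary of our proof contains that statement as well.

**Corollary 4.** *Assume* (Q) *and $F=\sqrt C\,B$. Let $m$ be a finite nonnegative Borel measure on $E$ with $|B|\in L^2(m)$. Suppose that, for some $\kappa\ge0$,*

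$$
\int Lw\,dm\le\kappa\int w\,dm\qquad\text{for all nonnegative }w\in\mathcal A .
$$

*Then $L(\mathcal A)$ is dense in $L^1(m)$.*

*Proof.* Let $\rho$ be a Borel function with $|\rho|\le1$ and $\int\rho\,Lu\,dm=0$ for all $u\in\mathcal A$. By the Hahn–Banach theorem it suffices to show that $\rho=0$ $m$-almost everywhere.

Put $\nu=e^{(\kappa+1)t}m$ and $v=e^{-(\kappa+1)t}\rho$. The first relation in (5) holds by the choice of $\rho$. The second is the hypothesis applied to $w=e^{(\kappa+1)t}u^2$. From (5) onwards, Section 3 used only that $\nu$ is finite, $|v|\le1$ and $|B|\in L^2(\nu)$. Hence $v=0$, and so $\rho=0$, almost everywhere. ∎

### 4.2 The exponent 2 cannot be lowered

This is shown by the classical example of the three-dimensional Bessel process. Take $H=\mathbb R$, $A=0$, $C=1$, $s=0$ and $\zeta=\delta_0$. Let $F(x)=1/x$ for $x\neq0$ and $F(0)=0$. Put

$$
\varrho(t,x)=\sqrt{2/\pi}\;t^{-3/2}x^2e^{-x^2/(2t)},\qquad \mu_t^\pm=\mathbf 1_{\{\pm x>0\}}\,\varrho(t,x)\,dx .
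$$

The $\mu_t^\pm$ are probability measures and tend weakly to $\delta_0$ as $t\to0$. For $x\ne0$ we have

$$
J:=\tfrac12\partial_x\varrho-F\varrho=-\frac{x\varrho}{2t},\qquad \partial_t\varrho=\partial_xJ .
$$

Both $\varrho$ and $J$ vanish at $x=0$. Integration by parts on each half-line therefore shows that $\mu^+$ and $\mu^-$ both satisfy (2).

For $1\le p<2$, scaling gives $\int|F|^p\,d\mu_t^\pm=c_p\,t^{-p/2}$ with $c_p<\infty$, and this is integrable on $(0,T)$. So Theorem 1 fails if $|B|^2$ is replaced by $|B|^p$ with $p<2$.

## References

1. V. Bogachev, G. Da Prato, M. Röckner, *Uniqueness for solutions of Fokker–Planck equations on infinite dimensional spaces*, Comm. Partial Differential Equations 36 (2011), 925–939; arXiv:1003.4117.
2. V. Bogachev, G. Da Prato, M. Röckner, *Fokker–Planck equations and maximal dissipativity for Kolmogorov operators with time dependent singular drifts in Hilbert spaces*, J. Funct. Anal. 256 (2009), 1269–1298.
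3. V. I. Bogachev, G. Da Prato, M. Röckner, S. V. Shaposhnikov, *An analytic approach to infinite-dimensional continuity and Fokker–Planck–Kolmogorov equations*, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 14 (2015), 983–1023; arXiv:1305.7348.
4. V. I. Bogachev, M. Röckner, S. V. Shaposhnikov, *Distances between transition probabilities of diffusions and applications to nonlinear Fokker–Planck–Kolmogorov equations*, J. Funct. Anal. 271 (2016), 1262–1300.
5. G. Da Prato, F. Flandoli, M. Röckner, *Uniqueness for continuity equations in Hilbert spaces with weakly differentiable drift*, Stoch. Partial Differ. Equ. Anal. Comput. 2 (2014), 121–145.
6. M. Dieckmann, *A restricted superposition principle for (non-)linear Fokker–Planck–Kolmogorov equations on Hilbert spaces*, arXiv:2008.02390.
7. M. Röckner, R. Zhu, X. Zhu, *A note on stochastic semilinear equations and their associated Fokker–Planck equations*, arXiv:1209.1840.
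8. S. V. Shaposhnikov, *On the uniqueness of a probabilistic solution of the Cauchy problem for the Fokker–Planck–Kolmogorov equation*, Theory Probab. Appl. 56 (2012), 96–115.
9. D. Trevisan, *Well-posedness of multidimensional diffusion processes with weakly differentiable coefficients*, Electron. J. Probab. 21 (2016), paper no. 22.
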